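\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Regulating a Monopolist with Unknown Cost and Demand through a Price Cap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist privately knows its marginal cost and both parameters of its linear demand curve. The regulator has no transfers and cannot contract on output. We prove that a single price cap maximizes expected total surplus among all mechanisms, including stochastic ones, whenever cost has a unimodal density and demand is independent of cost and satisfies a log-concavity condition. This guarantee fails for every profit weight below one. Under conditions on pass-through that allow nonlinear demand, a cap is also the best list of permitted prices when marginal and fixed costs are both private. Capacity control behaves differently. With linear demand, uniform costs and cheap capacity, the optimal menu can be a ladder of many underutilized capacities, and a capacity floor then obtains a vanishing share of the gain from regulation.
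\end{abstract}

\begin{description}
{\small
\item[Keywords:] monopoly regulation, price cap, multidimensional screening, delegation, capacity
\item[JEL Classification Codes:] L43, L51, D82
}
\end{description}

\newpage

\section{Introduction}

Regulators often cannot pay or tax the firms they oversee, and they often rely on one threshold. Theory supports this practice when the firm's only private information is its marginal cost. A price cap is then optimal under suitable conditions \citep{AM08,AB22,KZ25}, and \citet{Zou26} obtains a capacity floor when output is not contractible. In each of these results the regulator knows the demand curve. Is one threshold still optimal when the firm is better informed about its market as well as its cost?

The question matters wherever one rule covers many local markets, as with limits on hospital charges or airport fees. A high price may reflect a high cost, which the regulator would like to accommodate, or strong demand, which it would not. The best cap also varies with demand, so there is a reason to screen. Screening does not require money. The regulator can permit a few high prices while banning intermediate ones, or attach a risk of shutdown to a request for a higher price.

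We study this problem in the framework of \citet{BM82}, with the two-sided uncertainty of \citet{LS88}. The firm knows its marginal cost and the intercept and slope of a linear demand curve. The regulator may use any procedure, possibly random, to determine the price. There are no transfers, and the firm decides how much to supply once the price is known.

Our main result is that a single cap maximizes expected total surplus (Theorem~\ref{thm:cap}). It suffices that cost has a unimodal density and that demand is independent of cost, with a log-concave density for the choke price. The supports may be unbounded, and neither source of uncertainty needs to be small. The cap is determined by one explicit integral. Forbidden price ranges, lotteries and random shutdown add nothing.

The proof gives each type an \emph{equivalent cap}: the ordinary cap that would leave it the profit it earns in the mechanism. In every mechanism, this number rises with cost at a fixed monopoly price, and with the monopoly price at a fixed cost. These are the directions in which the regulator would least like to be lenient. It therefore treats all types alike.

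Our second result shows that the welfare standard matters (Proposition~\ref{prop:alpha}). For every profit weight below one, there are log-concave distributions under which no cap is optimal. With smooth, strictly log-concave densities, some best list of permitted prices is a cap together with isolated higher prices.

The extensions change first the information and then the instrument. For a class of nonlinear demand curves, a cap is the best price list when the firm privately knows its marginal and fixed costs (Proposition~\ref{prop:fixed}). This follows from a test that applies to delegation with single-peaked preferences and types of any dimension. We then return to the capacity model of \citet{Zou26}, whose condition for a floor excludes linear demand. With linear demand, uniform costs and a profit weight between one half and one, the optimal menu is a finite ladder of capacities (Proposition~\ref{prop:ladder}).

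\paragraph{Related Literature.}
The results connect work on regulation with limited instruments, multidimensional screening, and methods for delegation.

\smallskip
\noindent{\it Regulation with Limited Instruments.}
\citet{AM08} treat regulation as a delegation problem in the sense of \citet{Holmstrom84}. \citet{AB22} add participation and a known fixed cost, using the method of \citet{AB13}. The closest result to Theorem~\ref{thm:cap} is due to \citet{KZ25}, who obtain a cap for a \emph{known} linear demand curve and a unimodal cost density. We keep their condition on cost and make the demand curve private. \citet{Kleiner26} gives further conditions for a cap with a scalar type, and \citet{WZ25} allow taxes. The capacity model of Section~\ref{sec:capacity}, and the observation that optimal regulation can leave capacity idle, are due to \citet{Zou26}.

\smallskip
\noindent{\it Multidimensional Private Information.}
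With transfers, \citet{LS88} and \citet{Armstrong99} study unknown cost and demand, and \citet{Rochet09} studies unknown marginal and fixed costs. Without transfers, \citet{Armstrong95} allows a two-dimensional type but considers only intervals of actions. \citet{AGH26} justify intervals by a max-min criterion over the agent's preferences. \citet{Kleiner26} characterizes optimal delegation when the action has as many dimensions as the type. To our knowledge, the Bayesian optimality of a cap among all no-transfer mechanisms had not been established when cost and demand are both private.

\smallskip
\noindent{\it Methods for Delegation.}
Writing welfare as a linear functional of indirect utility is a standard step, used for delegation by \citet{Kleiner26}. Our sign-change arguments come from total positivity \citep{Karlin68}. The test in Section~\ref{sec:fixed} starts from the fact that a menu's value is additive over adjacent options. That fact underlies the gap perturbations of \citet{AM08} and \citet{KLZ24}, and shortest-path methods in assortment planning \citep{HJP12}. Comparing two policies by an area integral follows an idea of \citet{Miele62} in optimal control. What we add is the two-way monotonicity of the equivalent cap and the sign test on pairs of actions.

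\paragraph{Organization.}
Section~\ref{sec:model} sets out the model, and Section~\ref{sec:prelim} introduces the equivalent cap. Section~\ref{sec:optimal} contains the main theorem and its limits. Section~\ref{sec:ext} treats fixed costs and capacity control, and Section~\ref{sec:conclusion} concludes. Proofs are collected in the appendix.

\section{Environment}\label{sec:model}

A monopolist with constant marginal cost $\theta\geq0$ faces demand $z(a-p)_+$ at price $p$, where $x_+:=\max\{x,0\}$. We call $a>0$ the choke price and $z>0$ the market size. Only the firm observes its type $(\theta,a,z)$.

Price is the only contractible variable, and there are no transfers. Once the price is set, the firm supplies any amount up to demand. It serves the whole market if $p>\theta$ and produces nothing if $p<\theta$. Its profit per unit of market size is therefore
\[
\pi(p;\theta,a):=(p-\theta)_+(a-p)_+ .
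\]
The price $p=\infty$ denotes shutdown and yields zero. Welfare is consumer surplus plus $\alpha\in[0,1]$ times profit, so $\alpha=1$ gives total surplus.

\begin{assumption}\leavevmode\label{asm}
\begin{enumerate}[label=(\roman*)]
\item The cost $\theta$ is independent of $(a,z)$ and has a density $f$ of bounded variation.
\item $\E[z(1+a^3)]<\infty$, and there is a function $h\geq0$ with $\E[z\mathbf 1\{a\in A\}]=\int_Ah(a)\dd a$ for every Borel set $A$.
\end{enumerate}
\end{assumption}

Thus $h$ is the density of the choke price, weighted by market size. If $z$ is known or independent of $a$, it is proportional to the ordinary density. We take $f$ to be right-continuous and zero on $(-\infty,0)$. The signed measure $\mathrm df$ includes the jumps of $f$, in particular those at the ends of its support.

\paragraph{Regulator's Problem.}
A mechanism measurably assigns to each type a lottery $L(\theta,a,z)$ over prices in $[0,\infty]$. Let $\mathcal L$ be the set of lotteries assigned. The mechanism is \emph{feasible} if, for every type,
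\begin{equation}
\E_{L(\theta,a,z)}[\pi(p;\theta,a)]=U(\theta,a):=\sup_{L\in\mathcal L}\E_L[\pi(p;\theta,a)].\tag{IC}\label{IC}
\end{equation}
Participation is automatic because $\pi\geq0$. The regulator maximizes expected welfare $W$ over feasible mechanisms. This covers every procedure that ends by fixing a price, since one type can always copy another's behavior and obtain the same distribution of prices.

A \emph{price list} is a closed set $M\subseteq[0,\infty)$ from which the firm chooses. We include $0$ in every list, which changes no payoff. A \emph{price cap} is a list $[0,\bar p]$, and $\bar p=\infty$ is laissez-faire.

\section{Preliminary Analysis}\label{sec:prelim}

Types with $a\leq\theta$ generate no surplus. We describe the others by their cost and their monopoly price $m:=(a+\theta)/2>\theta$. The supremum in \eqref{IC} defines $U$ for all $0\leq\theta<m$, whether or not the pair lies in the support.

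A cap at $x\in[\theta,m]$ gives profit $(m-\theta)^2-(m-x)^2$, which rises from zero to the monopoly profit. Each type therefore has a unique \emph{equivalent cap} $X(\theta,m)\in[\theta,m]$ with
\begin{equation}
U(\theta,2m-\theta)=(m-\theta)^2-\bigl(m-X(\theta,m)\bigr)^2.\label{eq:X}
\end{equation}

\begin{lemma}\label{lem:mono}
In every feasible mechanism, $X(\theta,m)$ is nondecreasing in $\theta$ and in $m$.
\end{lemma}

Two firms with the same monopoly price lose the same amount from a given departure from it, until one of them stops producing. The firm with the higher cost stops first, so regulation costs it less. For the second claim, $m-X$ measures how far the best available lottery lies from the monopoly price. This distance cannot grow faster than $m$.

The equivalent cap also determines welfare. Define a signed measure on $[0,m)$, and its cumulative mass, by
\[
\mu_m(\mathrm d\theta):=h(2m-\theta)\bigl[(m-\theta)\dd f(\theta)-(1-\alpha)f(\theta)\dd\theta\bigr],
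\qquad
\Omega(p,m):=\mu_m\bigl([0,p)\bigr).
\]

\begin{lemma}\label{lem:welfare}
Every feasible mechanism yields
\begin{equation}
W=\int_0^\infty Y(p)\dd p,\qquad
Y(p):=4\int_p^\infty(m-p)\,\mu_m\bigl(\{\theta<p:X(\theta,m)>p\}\bigr)\dd m.\label{eq:W}
\end{equation}
If $\delta_M(m)$ is the distance from $m$ to a price list $M$, that list yields
\begin{equation}
W(M)=4\int_0^\infty\int_0^{m-\delta_M(m)}(m-p)\,\Omega(p,m)\dd p\dd m.\label{eq:list}
\end{equation}
In particular, the cap $\bar p$ yields $\int_0^{\bar p}D(p)\dd p$, where $D(p):=4\int_p^\infty(m-p)\Omega(p,m)\dd m$.
\end{lemma}

Formula \eqref{eq:W} splits the problem by price level. A cap at $p$ would bind on the types with $\theta<p<m$. A mechanism selects those among them that fare better than under this cap. A cap selects all of them or none.

\section{Optimal Price Control}\label{sec:optimal}

Theorem~\ref{thm:cap} solves the problem for total surplus. Proposition~\ref{prop:alpha} describes what changes when the regulator favors consumers.

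\subsection{Why a single cap is optimal}

Call $f$ \emph{unimodal} if it is nondecreasing to the left and nonincreasing to the right of some mode $\theta_0\geq0$.

\begin{theorem}\label{thm:cap}
Let $\alpha=1$ and suppose that
\begin{equation}
f\text{ is unimodal and }a^2h(a)\text{ is log-concave on }(0,\infty).\tag{PC}\label{PC}
\end{equation}
Then the price cap $p^*:=\inf\{p>0:D(p)<0\}\in[\theta_0,\infty]$ is optimal among all feasible mechanisms. With $H(v):=\int_v^\infty h(a)\dd a$,
\begin{equation}
D(p)=\int_0^\infty b\,\bigl[f(p-)-f(p-b)\bigr]\,H(p+b)\dd b.\label{eq:D}
\end{equation}
If $z$ is known, the same cap remains optimal when the regulator can also require wasteful expenditure, subject to the firm's participation.
\end{theorem}

The demand part of \eqref{PC} holds whenever $h$ is log-concave. It covers uniform, exponential and truncated normal choke prices, among others. Condition \eqref{PC} places no joint restriction on the two distributions.

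\paragraph{The level of the cap.}
The first term in \eqref{eq:D} equals $f(p-)\E[z(a-p)_+^2]/2$. It is the consumer surplus gained when a higher cap brings the break-even firm into the market. The second term is the surplus lost when firms already at the cap, with margin $b$, raise their price. For example, if $z=1$ and both $\theta$ and $a$ are exponential with mean one, then $D(p)=e^{-2p}(1-p^2/2)$ and $p^*=\sqrt2$. Because $p^*\geq\theta_0$, only costs above the mode are ever excluded.

\paragraph{Why not screen?}
Output is the rate at which profit falls with cost. To obtain high output where cost is most likely, the regulator wants profit to be high below the mode and low above it. This is why $\mu_m$ has the sign of $\mathrm df$ when $\alpha=1$. By Lemma~\ref{lem:mono}, leniency toward one type extends to types with higher cost and to types with a higher monopoly price. The first extension is unwelcome because $f$ is unimodal. The second is unwelcome because, under \eqref{PC}, a high monopoly price is evidence of a high cost. Hence no selective leniency beats both leniency for all and leniency for none.

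The theorem also has a dynamic reading. If the type is permanent and the regulator commits, a price path weighted by discount factors is a lottery. No menu of price paths then improves on a constant cap.

\paragraph{The role of the demand distribution.}
Some restriction on demand is needed. Let $f(\theta)=e^{-\theta}$ and $z=1$. For a known choke price $a$, the marginal value of the cap is $\int_0^{a-p}b[f(p)-f(p-b)]\dd b$. This is negative on $[a/2,a)$, so every best cap lies below $a/2$. Let $p_H>0$ be the smallest best cap for $a=1$, and let $p_L$ be a best cap for some $a_L<p_H$. If $a$ takes only the values $a_L$ and $1$, the list $[0,p_L]\cup\{p_H\}$ reproduces the best cap in both states. No single cap does so.

\subsection{When the cap needs exceptions}

\begin{proposition}\label{prop:alpha}
Let $\alpha\in[0,1)$.
\begin{enumerate}[label=(\roman*)]
\item If $h(a)=e^{-a}$ and $\theta$ is uniform on $[0,T]$ with $T$ large enough, some price list is strictly better than every cap.
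\item Suppose $f$ and $h$ are continuously differentiable on $\R$, vanish on $(-\infty,0]$, and are positive and strictly log-concave on $(0,\infty)$. Then some price list that is optimal among price lists consists of a cap and a possibly empty set of isolated higher prices.
\end{enumerate}
\end{proposition}

By Theorem~\ref{thm:cap} and part (i), condition \eqref{PC} guarantees an optimal cap if and only if $\alpha=1$. The improvement in part (i) bans a small range of prices just below the best cap. Some firms move up to the cap and others move down. The added dispersion benefits consumers, whose surplus is convex in price, and hurts the firm, whose loss now receives less weight.

\section{Extensions}\label{sec:ext}

We now take demand to be known and consider (i) a private fixed cost and (ii) capacity as the instrument. As in \citet{Zou26}, the regulator in this section chooses among deterministic menus.

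\subsection{Price control with a private fixed cost}\label{sec:fixed}

We first state a test for a general delegation problem. An agent with a type in an arbitrary probability space chooses from a closed menu $M$ with $\{0,\bar q\}\subseteq M\subseteq[0,\bar q]$. The agent's payoff is continuous and strictly quasiconcave in the action, and any two distinct actions are tied with probability zero. The principal's payoff is continuous in the action and bounded in absolute value by an integrable function of the type. Let $B(x,y)$ be the principal's expected payoff when only $x$ and $y$ are available.

\begin{lemma}\label{lem:pairs}
Suppose $B$ is twice continuously differentiable on $\{0<x<y<\bar q\}$, its cross-partial $B_{xy}$ is integrable there, and
\begin{equation}
B_{xy}(x,y)>0\quad\Longrightarrow\quad B_{xy}(x',y')\geq0\ \text{ whenever }x'\geq x\text{ and }y'\geq y.\tag{SC}\label{SC}
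\end{equation}
Then some floor $\{0\}\cup[K,\bar q]$ is an optimal menu.
\end{lemma}

The cross-partial acts as a virtual value for a pair of actions. The principal collects it exactly when the menu contains an action between the two. No concavity of the principal's payoff is required.

To apply the test, let inverse demand $P$ be continuous on $[0,\bar q]$ and twice continuously differentiable on $(0,\bar q]$, with $P(\bar q)=0$ and $P'<0$. Revenue $R(q):=qP(q)$ satisfies $R''<0$. Write $\rho(q):=P'(q)/R''(q)$ for the monopoly pass-through rate. The firm privately knows $\theta$ and an independent fixed cost $\phi\geq0$, with distribution function $G$, which it pays only if it operates. Since demand is known, a price list is a menu of quantities and a cap is a quantity floor.

\begin{proposition}\label{prop:fixed}
Let $\alpha\in[0,1]$. Suppose $f$ and $v\mapsto G(e^v)$ are log-concave, and
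\begin{equation}
\rho\text{ is nondecreasing in }q\quad\text{and}\quad\rho\leq1-\alpha/2.\tag{PT}\label{PT}
\end{equation}
Then a price cap is optimal among price lists.
\end{proposition}

For $P(q)=A-q^\kappa$, condition \eqref{PT} reads $\kappa\geq\alpha/(2-\alpha)$. It holds for linear demand at every profit weight, and for every $\kappa>0$ under a consumer-surplus standard. The condition on $G$ admits uniform, gamma, lognormal and Pareto fixed costs, as well as a known fixed cost. There is no bound on how fast the cost density may fall.

\subsection{Capacity control with linear demand}\label{sec:capacity}

In the model of \citet{Zou26}, the regulator offers a closed menu of capacities that includes zero. The firm installs one of them and then chooses any output up to it, which sells at the market-clearing price. Zou's sufficient condition for a floor requires consumer surplus to be concave in output, and linear demand violates it. We solve a linear case.\footnote{Unlike \citet{Zou26}, we take the capacity cost to be linear, and we retain the types that are inactive under every menu.}

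\begin{proposition}\label{prop:ladder}
Let $P(q)=1-q$, let $\theta$ be uniform on $[0,1]$, let capacity $k$ cost $\gamma k$ with $\gamma\in(0,1)$, and let $\alpha\in(1/2,1)$. An optimal capacity menu exists. Under any optimal menu, the installed capacities form a finite ladder $0=k_0<k_1<\dots<k_n$ in which all steps but at most two have a common length $\gamma s_\gamma$. As $\gamma\to0$:
\begin{enumerate}[label=(\roman*)]
\item $s_\gamma\to s^*:=\left(\frac{4\alpha-1}{6\alpha-3}\right)^2$ and $\gamma n\to1/(2s^*)$;
\item the probability of underutilization tends to $2(1-\alpha)/(4\alpha-1)$;
\item the gain over laissez-faire is of exact order $\gamma^2$, whereas the best floor gains $O(\gamma^3)$.
\end{enumerate}
\end{proposition}

A gap in the menu disperses output, which benefits consumers. With contractible output, this force favors one large gap, and Proposition~\ref{prop:fixed} gives a floor. With contractible capacity, the firms that jump across a wide gap leave the extra capacity idle. The regulator therefore uses many gaps of moderate width. At $\alpha=3/4$ and small $\gamma$, permitted plant sizes are about $16\gamma/9$ apart, and about a quarter of all types underutilize their plant.

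\section{Conclusion}\label{sec:conclusion}

The case for a price cap does not depend on the regulator knowing demand. With linear demand and standard distributions, one cap maximizes total surplus even though the firm has three pieces of private information and the regulator may randomize. Favoring consumers can make exceptions to the cap worthwhile, and controlling capacity can replace the single threshold by a ladder. Our main theorem uses both linearity of demand and independence between demand and cost. We do not solve the problem without these assumptions, or over stochastic mechanisms when $\alpha<1$.

\newpage
\appendix

\section{Reformulation of the Mechanism Design}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
For $0\leq\theta<m$ and $p\in[0,\infty]$, put $r_p(\theta,m):=\min\{|p-m|,\,m-\theta\}$. Then $\pi(p;\theta,2m-\theta)=(m-\theta)^2-r_p(\theta,m)^2$. By \eqref{IC} and \eqref{eq:X},
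\begin{equation}
m-X(\theta,m)=\inf_{L\in\mathcal L}\bigl(\E_L[r_p(\theta,m)^2]\bigr)^{1/2}.\label{eq:dist}
\end{equation}
Each $r_p$ is nonnegative and nonincreasing in $\theta$, so $X$ is nondecreasing in $\theta$. Each $r_p$ is also $1$-Lipschitz in $m$. By Minkowski's inequality, so is its $L^2$ norm under any lottery, and hence so is the infimum. Therefore $X$ is nondecreasing in $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:welfare}]
Fix $(a,z)$ and measure all quantities per unit of $z$. The function $U(\cdot,a)$ is convex and Lipschitz, and it vanishes for $\theta\geq a$. Let $q$ be the expected output of type $\theta$. Any type $\theta'$ could use the same lottery and the same outputs, so
\[
U(\theta',a)\geq U(\theta,a)-(\theta'-\theta)q.
\]
Thus $q=-U_\theta$ at every $\theta\in(0,a)$ where $U(\cdot,a)$ is differentiable. At such a point the assigned lottery has no atom at $p=\theta$, because serving and not serving at that price would give two different subgradients. Hence, for almost every $\theta$, output is almost surely either zero or the whole of demand.

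When the market is served, consumer surplus is $(a-p)^2/2$, and
\[
(a-p)^2=(a-\theta)(a-p)-(p-\theta)(a-p).
\]
Expected consumer surplus is therefore $[(a-\theta)q-U]/2$, and expected welfare from this type is
\begin{equation}
\frac{(a-\theta)q-U}{2}+\alpha U=-\frac12\frac{\partial}{\partial\theta}\bigl[(a-\theta)U\bigr]-(1-\alpha)U.\label{eq:type}
\end{equation}
Integrate against $f(\theta)h(a)$, using independence. Since $f(\theta)=\mathrm df([0,\theta])$ and $U=0$ for $\theta\geq a$, Fubini's theorem gives
\[
W=\int_0^\infty\!\!\int_{[0,a)}U(\theta,a)\,h(a)\Bigl[\frac{a-\theta}{2}\dd f(\theta)-(1-\alpha)f(\theta)\dd\theta\Bigr]\dd a
=2\int_0^\infty\!\!\int_{[0,m)}U\,\mu_m(\mathrm d\theta)\dd m,
\]
where the last step substitutes $a=2m-\theta$. The integrals converge absolutely by Assumption~\ref{asm}, because $U\leq a^2/4$. By \eqref{eq:X}, $U=2\int_\theta^{X}(m-p)\dd p$. Substituting and changing the order of integration proves \eqref{eq:W}.

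For a price list, \eqref{eq:dist} gives $X=\max\{\theta,m-\delta_M(m)\}$. For $\theta<p$, the event $X>p$ is then the event $p<m-\delta_M(m)$, which proves \eqref{eq:list}. For a cap, $m-\delta_M(m)=\min\{m,\bar p\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cap}}

With $\alpha=1$ we have $\mu_m(\mathrm d\theta)=k(\theta,m)\dd f(\theta)$, where $k(\theta,m):=(m-\theta)h(2m-\theta)$. By unimodality, $\mathrm df=\nu^+-\nu^-$ for finite nonnegative measures $\nu^+$ on $[0,\theta_0]$ and $\nu^-$ on $[\theta_0,\infty)$. The integrals defining $Y(p)$ and $D(p)$ converge absolutely for every $p$, because $\int a^2h(a)\dd a<\infty$.

\textbf{Step 1} shows that $\Omega(p,\cdot)$ can change sign only from positive to negative. \textbf{Step 2} uses this to bound $Y(p)$ in every mechanism. \textbf{Step 3} shows that one cap attains all the bounds. \textbf{Step 4} proves the remaining claims.

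\medskip
\noindent{\bf Step 1: Single crossing in the monopoly price.}
We claim that, for $0\leq\theta\leq\theta'<m\leq m'$,
\begin{equation}
k(\theta,m')\,k(\theta',m)\leq k(\theta,m)\,k(\theta',m').\label{eq:tp}
\end{equation}
Write $\tilde h(a):=a^2h(a)$ and factor
\[
k(\theta,m)=\frac{m-\theta}{(2m-\theta)^2}\cdot\tilde h(2m-\theta).
\]
The logarithm of the first factor has cross-partial $(m-\theta)^{-2}-(m-\theta/2)^{-2}\geq0$, so that factor satisfies \eqref{eq:tp}. The second satisfies it by log-concavity: the arguments $2m-\theta$ and $2m'-\theta'$ lie between $2m-\theta'$ and $2m'-\theta$, and the two pairs have the same sum. This proves the claim.

Fix $p$ and let $N^\pm(m):=\int_{[0,p)}k(\theta,m)\,\nu^\pm(\mathrm d\theta)$, so that $\Omega=N^+-N^-$. Integrating \eqref{eq:tp} against $\nu^+(\mathrm d\theta)\,\nu^-(\mathrm d\theta')$ gives
\[
N^+(m')\,N^-(m)\leq N^+(m)\,N^-(m')\qquad\text{for }p<m<m'.
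\]
If $N^+(m)<N^-(m)$, division by $N^-(m)$ yields $N^+(m')\leq N^-(m')$. Thus
\begin{equation}
\Omega(p,m)<0\quad\Longrightarrow\quad\Omega(p,m')\leq0\ \text{ for all }m'>m.\label{eq:sc}
\end{equation}

Call $I\subseteq(p,\infty)$ an \emph{upper interval} if $m\in I$ and $m'>m$ imply $m'\in I$. Every upper interval satisfies
\begin{equation}
4\int_I(m-p)\,\Omega(p,m)\dd m\leq\max\{0,D(p)\}.\label{eq:upper}
\end{equation}
Indeed, if the left side is positive, then $\Omega(p,\cdot)$ is positive somewhere in $I$. By \eqref{eq:sc} it is nonnegative on $(p,\infty)\setminus I$, so the left side is at most $D(p)$.

\medskip
\noindent{\bf Step 2: A bound at each price level.}
Take any feasible mechanism. We show that
\begin{equation}
Y(p)\leq\max\{0,D(p)\}\qquad\text{for every }p>0.\label{eq:bound}
\end{equation}
If $p\leq\theta_0$, then $\mu_m$ is nonnegative on $[0,p)$, so $Y(p)\leq D(p)$ and $D(p)\geq0$.

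If $p>\theta_0$, let $I:=\{m>p:X(\theta_0,m)>p\}$. Since $X$ is nondecreasing in $m$, this is an upper interval. Since $X$ is nondecreasing in $\theta$, the indicator of $X(\theta,m)>p$ is at most $\mathbf 1_I(m)$ for $\theta\leq\theta_0$ and at least $\mathbf 1_I(m)$ for $\theta\geq\theta_0$. The first range carries $\nu^+$ and the second carries $\nu^-$. Therefore
\[
\mu_m\bigl(\{\theta<p:X(\theta,m)>p\}\bigr)\leq\mathbf 1_I(m)\,\Omega(p,m),
\]
and \eqref{eq:bound} follows from \eqref{eq:upper}.

\medskip
\noindent{\bf Step 3: One cap attains every bound.}
Suppose $D(p)<0$ and let $p'>p$. Then $p>\theta_0$, so $\mathrm df$ is nonpositive on $[p,p')$. Hence $\Omega(p',m)\leq\Omega(p,m)$ for $m>p'$. The function $w(m):=(m-p')_+/(m-p)$ is nondecreasing on $(p,\infty)$ with values in $[0,1]$, so each set $\{w>t\}$ is an upper interval. By \eqref{eq:upper},
\[
D(p')\leq4\int_p^\infty w(m)(m-p)\,\Omega(p,m)\dd m
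=\int_0^1\Bigl[4\int_{\{w>t\}}(m-p)\,\Omega(p,m)\dd m\Bigr]\dd t\leq0.
\]
It follows that $D\geq0$ below $p^*$ and $D\leq0$ above it, and that $p^*\geq\theta_0$. By Lemma~\ref{lem:welfare} and \eqref{eq:bound}, every feasible mechanism has
\[
W\leq\int_0^\infty\max\{0,D(p)\}\dd p=\int_0^{p^*}D(p)\dd p,
\]
which is the welfare of the cap $p^*$.

\medskip
\noindent{\bf Step 4: The formula for $D$, and wasteful expenditure.}
With $a=2m-\theta$ we have $4(m-p)(m-\theta)=(a-p)^2-(p-\theta)^2$, and $m>p$ is equivalent to $a-p>p-\theta$. Hence
\[
D(p)=\int_{[0,p)}\int_{2p-\theta}^\infty\Bigl(\int_{p-\theta}^{a-p}b\dd b\Bigr)h(a)\dd a\dd f(\theta).
\]
For fixed $b$, the other variables range over $\theta\in(p-b,p)$ and $a>p+b$. This gives \eqref{eq:D}.

Finally, let $z$ be known, and let each option consist of a lottery and an expected waste $\beta\geq0$ per unit of $z$. The options include shutdown with no waste, so net profit $U$ is nonnegative and \eqref{eq:X} still defines $X$. In \eqref{eq:dist}, the norm becomes $(\E_L[r_p^2]+\beta)^{1/2}$. This is again nonincreasing in $\theta$ and $1$-Lipschitz in $m$, so Lemma~\ref{lem:mono} holds. We still have $q=-U_\theta$, while consumer surplus is now $[(a-\theta)q-U-\beta]/2$. Welfare from each type is thus \eqref{eq:type} minus $\beta/2$. Formula \eqref{eq:W} becomes an upper bound on welfare, and Steps 1--3 apply unchanged.\hfill\qedsymbol

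\section{Proof of Proposition~\ref{prop:alpha}}

We use one consequence of \eqref{eq:list} twice. Suppose $x<y$ belong to $M$, the interval $(x,y)$ meets $M$, and $\Omega(p,m)<0$ whenever $x\leq p\leq m\leq y$. Then deleting $(x,y)$ from $M$ strictly raises welfare. Indeed, $\delta_M$ rises only on $(x,y)$ and does so strictly on an open set, while $m-\delta_M(m)$ remains at least $x$ there.

\medskip
\noindent{\bf Part (i).}
For $0<p\leq T$ and $m\geq p$, direct integration gives
\[
T\,\Omega(p,m)=e^{-2m}\bigl[m-(1-\alpha)(e^p-1)\bigr],\qquad
T\,D(p)=e^{-2p}\bigl[1+p-(1-\alpha)(e^p-1)\bigr].
\]
The last bracket is strictly concave, equals one at zero, and tends to $-\infty$. It has a unique positive root $\bar p$. Take $T>\bar p$. Raising a cap beyond $T$ brings in no firm and only raises prices that already exceed cost, so it cannot raise welfare. Hence $\bar p$ is the best cap. But $T\,\Omega(\bar p,\bar p)=-e^{-2\bar p}<0$. By continuity, deleting $(\bar p-\varepsilon,\bar p)$ from $[0,\bar p]$ strictly raises welfare for small $\varepsilon>0$.

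\medskip
\noindent{\bf Part (ii).}
The functions $\delta_M$ are $1$-Lipschitz and vanish at zero. Along a maximizing sequence, a subsequence converges locally uniformly, and the limit is the distance function of its zero set. Dominated convergence in \eqref{eq:list} shows that an optimal list $M$ exists.

The function $\theta\mapsto(m-\theta)f(\theta)h(2m-\theta)$ vanishes at $0$ and $m$. Its derivative therefore integrates to zero, which gives $\int_0^m fh\dd\theta=\int_0^m(m-\theta)(f'h-fh')\dd\theta$. With $a=2m-\theta$, it follows that
\[
\Omega(m,m)=\int_0^m\Bigl[\alpha\frac{f'(\theta)}{f(\theta)}+(1-\alpha)\frac{h'(a)}{h(a)}\Bigr](m-\theta)f(\theta)h(a)\dd\theta.
\]
Normalize the weight outside the bracket to a probability distribution. Under it, the density of $\theta$ is proportional to $(m-\theta)_+f(\theta)h(2m-\theta)$, and that of $a$ to $(a-m)_+f(2m-a)h(a)$. By log-concavity of $f$, $h$ and $x\mapsto x_+$, both distributions increase with $m$ in the likelihood-ratio order, and hence in first-order stochastic dominance. They differ for different $m$ because their supports differ. Since $f'/f$ and $h'/h$ are strictly decreasing, the expectation of the bracket is strictly decreasing in $m$. There is thus $\hat m\in[0,\infty]$ with $\Omega(m,m)>0$ for $0<m<\hat m$ and $\Omega(m,m)<0$ for $m>\hat m$.

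The expression $(m-\theta)f'(\theta)/f(\theta)-(1-\alpha)$ is decreasing in $\theta$ while $f'>0$ and negative afterward. So $\Omega(\cdot,m)$ starts at zero, rises and then falls. For $m<\hat m$ it ends at a positive value, and hence is nonnegative throughout. If $\hat m=\infty$, laissez-faire is optimal by \eqref{eq:list}. Otherwise let $\bar p:=\max(M\cap[0,\hat m])$. Adding $[0,\bar p]$ to $M$ lowers $\delta_M$ only below $\bar p$, so the list remains optimal.

All remaining prices exceed $\hat m$. If one of them, say $p_0$, were not isolated, we could find three points of $M$ arbitrarily close to it. Since $\Omega$ is continuous and $\Omega(p_0,p_0)<0$, deleting the interval between the outer two would raise welfare, a contradiction.\hfill\qedsymbol

\section{Proofs of Lemma~\ref{lem:pairs} and Proposition~\ref{prop:fixed}}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Write $W(M)$ for the principal's expected payoff. Let $\Sigma(M)$ be the set of pairs $0<x<y<\bar q$ for which the open interval between $x$ and $y$ meets $M$. We first show that
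\begin{equation}
W(M)=B(0,\bar q)+\iint_{\Sigma(M)}B_{xy}\dd x\dd y.\label{eq:area}
\end{equation}
Insert an action $w$ between adjacent actions $x<y$ of a finite menu. Only types whose peak lies between $x$ and $y$ are affected, so welfare changes by $W(\{x,w,y\})-B(x,y)$. A type with peak at most $w$ makes the same choice from $\{x,w,y\}$ as from $\{x,w\}$, and chooses $w$ from $\{w,y\}$. A symmetric statement holds for the other types. The change is therefore
\[
B(x,w)+B(w,y)-B(w,w)-B(x,y)=\iint_{(x,w)\times(w,y)}B_{xy}.
\]
The equality follows by exhausting the rectangle from inside, since $B_{xy}$ is integrable and $B$ is continuous on the closed triangle by dominated convergence. Up to a null set, this rectangle is what the insertion adds to $\Sigma$. Induction proves \eqref{eq:area} for finite menus.

For a closed $M$, take finite menus $M_n$ increasing to a dense subset of $M$. Then $\Sigma(M_n)\uparrow\Sigma(M)$. A tie in $M$ can involve only the two ends of one of countably many gaps, so almost every type has a unique choice. Its choices from $M_n$ converge to that choice. Dominated convergence gives \eqref{eq:area}.

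Now fix $M$. Let $K$ be the infimum of $y$ over pairs $(x,y)\in\Sigma(M)$ with $B_{xy}(x,y)>0$, and let $K=\bar q$ if there is no such pair. The floor $\{0\}\cup[K,\bar q]$ has $\Sigma=\{y>K\}$. Pairs in $\Sigma(M)$ with $y<K$ have $B_{xy}\leq0$, so dropping them does not lower \eqref{eq:area}.

Consider next a pair $(x',y')\notin\Sigma(M)$ with $y'>K$. There is $(x,y)\in\Sigma(M)$ with $y<y'$ and $B_{xy}(x,y)>0$. The interval from $x$ to $y$ meets $M$ and the interval from $x'$ to $y'$ does not, so $x'>x$. By \eqref{SC}, $B_{xy}(x',y')\geq0$, so adding such pairs does not lower \eqref{eq:area} either. The floor is thus at least as good as $M$. Floor welfare is continuous in $K$, so a best floor exists and is optimal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Let $S(q):=\int_0^qP(x)\dd x-R(q)$ be consumer surplus. Then $S'=P-R'>0$ and $S''=(1-\rho)(-R'')\geq0$. Both $R'$ and $S'$ are monotone and bounded on $(0,\bar q]$, and hence extend to absolutely continuous functions on $[0,\bar q]$.

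Adding the quantities $0$ and $\bar q$ to a menu changes no payoff. The firm maximizes $R(q)-\theta q$ over the menu and operates if this covers $\phi$. Averaging over $\phi$, with $G=0$ on $(-\infty,0)$, the regulator's payoff is
\[
v(q,\theta):=S(q)\,G\bigl(R(q)-\theta q\bigr)+\alpha\int_0^{R(q)-\theta q}G(u)\dd u.
\]
In Steps 1 and 2, we assume that $f$ is a smooth, positive, log-concave density on $\R$. We also assume that $G$ is smooth on $\R$ with bounded derivatives and is positive on $(0,\infty)$. Step 3 removes these assumptions.

\medskip
\noindent{\bf Step 1: The cross-partial.}
For $0<x<y<\bar q$, put
\[
\Delta:=y-x,\qquad t:=\frac{R(y)-R(x)}{\Delta},\qquad\sigma:=\frac{S(y)-S(x)}{\Delta},\qquad u:=R(x)-tx>0.
\]
Type $t$ is indifferent between $x$ and $y$ and has operating profit $u$ at both. Strict concavity of $R$ gives $t_x,t_y<0$. Differentiation gives
\begin{gather*}
\Delta t_y=R'(y)-t,\qquad\Delta t_{xy}=t_y-t_x,\qquad u_x=-yt_x,\qquad u_y=-xt_y,\\
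\Delta\sigma_y=S'(y)-\sigma,\qquad\Delta\sigma_x=\sigma-S'(x).
\end{gather*}
Since $B=\int_{-\infty}^tv(y,\theta)f(\theta)\dd\theta+\int_t^\infty v(x,\theta)f(\theta)\dd\theta$, we have
\[
B_y=\int_{-\infty}^tv_q(y,\theta)f(\theta)\dd\theta+t_y\,f(t)\,G(u)\,[S(y)-S(x)].
\]
Differentiate in $x$, evaluating $f$ at $t$ and $G$ at $u$:
\begin{align*}
B_{xy}={}&t_xf\bigl[S'(y)G+(S(y)G'+\alpha G)\Delta t_y\bigr]+(t_y-t_x)\sigma fG\\
&+\Delta\sigma t_xt_y(f'G-yfG')-t_yfGS'(x).
\end{align*}
As $\Delta t_y$ is bounded, $|B_{xy}|\leq C(|t_x|+|t_y|)$ for a constant $C$. This is integrable because $t$ is bounded and monotone in each variable. Collecting terms, $B_{xy}=\Delta t_xt_yfG\cdot\omega$, where
\[
\omega:=\sigma\frac{f'(t)}{f(t)}+\alpha+\frac{\sigma_x}{t_x}+\frac{\sigma_y}{t_y}+\frac{S(y)-\sigma y}{u}\cdot\frac{uG'(u)}{G(u)}.
\]

\medskip
\noindent{\bf Step 2: Single crossing.}
For $q_1\leq q_2\leq q_3$ with $q_1<q_3$, let $T$ be the triangular density on $[q_1,q_3]$ with peak at $q_2$. The second divided difference of $R$ is $R[q_1,q_2,q_3]=\frac12\int R''T$, and likewise for $S$. Hence
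\[
\tau(q_1,q_2,q_3):=-\frac{S[q_1,q_2,q_3]}{R[q_1,q_2,q_3]}=\frac{\int(1-\rho)(-R'')T}{\int(-R'')T}
\]
is a weighted mean of $1-\rho$. Raising any one of the three points shifts $T$ upward in the likelihood-ratio order, as one sees by dividing the two piecewise linear densities. By \eqref{PT}, $\tau$ is therefore nonincreasing in each argument, and $\tau\geq\alpha/2$.

We have $\sigma_x=S[x,x,y]$, $\sigma_y=S[x,y,y]$ and $S(y)-\sigma y=-xy\,S[0,x,y]$. The same identities with $R$ in place of $S$ give $t_x$, $t_y$ and $u$. Thus
\[
\omega=\sigma\frac{f'(t)}{f(t)}-\Bigl[\tau(x,x,y)+\tau(x,y,y)-\alpha+\tau(0,x,y)\frac{uG'(u)}{G(u)}\Bigr].
\]
The elasticity $uG'(u)/G(u)$ is nonnegative and nonincreasing in $u$, and $u$ increases in $x$ and $y$. So the bracket is nonnegative and nonincreasing in $(x,y)$. Both $\sigma>0$ and $f'(t)/f(t)$ are nondecreasing in $(x,y)$. If $\omega>0$ at some pair, then $f'(t)>0$ there, and so $\omega>0$ at every larger pair. This is \eqref{SC}, and Lemma~\ref{lem:pairs} gives an optimal floor.

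\medskip
\noindent{\bf Step 3: Approximation.}
The convolution of log-concave functions is log-concave \citep{Prekopa73}. Let $f_n$ and $\Psi_n$ be the convolutions of $f$ and of $v\mapsto G(e^v)$ with a centered normal density of variance $1/n$. With $\Phi$ the standard normal distribution function, set
\[
G_n(u):=\Psi_n(\log u)\,\Phi(n+\log u)\ \text{ for }u>0,\qquad G_n(u):=0\ \text{ for }u\leq0.
\]
The pair $(f_n,G_n)$ satisfies the assumptions of Steps 1 and 2. Moreover, $f_n\to f$ in $L^1$, and $G_n\to G$ at every positive continuity point of $G$. Let $W_n$ denote the corresponding welfare. For a given menu $M$, choose floors $M_n$ with $W_n(M_n)\geq W_n(M)$. Along a subsequence, they converge to a floor $M^*$.

For almost every $\theta>0$, the choice from $M^*$ is unique and the choices from $M_n$ converge to it. If that choice is zero, the regulator's payoff converges to zero. Otherwise operating profit is positive. It is strictly decreasing in $\theta$ where positive, so for almost every $\theta$ it is a continuity point of $G$, and the payoff again converges. Payoffs are uniformly bounded for $\theta\geq0$, and negative costs contribute at most a constant times $\int_{-\infty}^0(1+|\theta|)f_n(\theta)\dd\theta\to0$. Hence $W_n(M_n)\to W(M^*)$. The same argument gives $W_n(M)\to W(M)$, so $W(M^*)\geq W(M)$. With $(f,G)$ held fixed, it also shows that floor welfare is continuous in the floor. A best floor therefore exists and is optimal.
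\end{proof}

\section{Proof of Proposition~\ref{prop:ladder}}

Index types by $\xi:=(1-\theta)/2$, which has density $2$ on $[0,1/2]$. With capacity $k$, the firm produces $q=\min\{k,\xi\}$ and earns $\xi^2-(\xi-k)_+^2-\gamma k$. This is single-peaked in $k$, with peak $(\xi-\gamma/2)_+$. The largest laissez-faire capacity is $\bar k:=(1-\gamma)/2$.

Capacities above $1/(4\gamma)$ are never chosen. The closed subsets of $[0,1/(4\gamma)]$ containing zero are compact in the Hausdorff metric. Welfare is continuous on this set, because all but countably many types have a unique choice from any menu. So an optimal menu exists. Below, $\beta:=\alpha-1/2>0$, and $C$ denotes constants that depend only on $\alpha$.

\medskip
\noindent{\bf Step 1: The value of a gap.}
Let $\Pi(\xi)$ be profit under the menu, and let $\ell(\xi)\geq0$ be its shortfall from laissez-faire profit. The envelope theorem gives $\Pi'=2q$. Consumer surplus is $q^2/2=(\xi-q)^2/2+\xi q-\xi^2/2$, and
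\[
\int_0^{1/2}\xi q\dd\xi=\frac{\Pi(1/2)}4-\frac12\int_0^{1/2}\Pi\dd\xi.
\]
Types $\xi\leq\gamma/2$ choose zero from every menu. The welfare gain over laissez-faire is therefore $2\Gamma$, where
\begin{equation}
\Gamma=\int_{\gamma/2}^{1/2}\Bigl[\frac{(\xi-q)^2}{2}-\frac{\gamma^2}{8}-\beta\ell\Bigr]\dd\xi-\frac{\ell(1/2)}{4}.\label{eq:gain}
\end{equation}
If a type's capacity differs from its peak by $\gamma e$, then $\xi-q=\gamma(1/2-e)_+$ and $\ell=\gamma^2\lambda(e)$. Here $\lambda(e):=e^2$ for $e\leq1/2$ and $\lambda(e):=e-1/4$ for $e\geq1/2$. Types whose peak is in the menu contribute nothing to the integral.

Consider a gap of length $\gamma s$ whose two ends lie in $[0,\bar k]$. As the peak crosses the gap, $e$ runs once over $[-\eta,s-\eta]$, where $\lambda(-\eta)=\lambda(s-\eta)$. Thus $\eta=s/2$ for $s\leq1$ and $\eta=\sqrt s-1/2$ for $s\geq1$. The gap contributes $\gamma^3g(s)$ to $\Gamma$, where
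\[
g(s):=\int_{-\eta}^{s-\eta}\Bigl[\frac{(1/2-e)_+^2}{2}-\frac18-\beta\lambda(e)\Bigr]\dd e.
\]
For $s\geq1$, the first term integrates to $s^{3/2}/6$, and $\int\lambda=s^2/2-2s^{3/2}/3+s/4$. Hence
\[
g(s)=\begin{cases}
\dfrac{1-\alpha}{12}\,s^3,&s\leq1,\\[10pt]
\dfrac{4\alpha-1}{6}\,s^{3/2}-\dfrac{\alpha}{4}\,s-\dfrac{2\alpha-1}{4}\,s^2,&s\geq1.
\end{cases}
\]
The function $g$ is continuously differentiable and bounded above. It is strictly convex on $[0,s_0]$ and strictly concave on $[s_0,\infty)$, where $s_0:=\max\{1,(\frac{4\alpha-1}{8\alpha-4})^2\}$. The ratio $g(s)/s$ increases on $(0,1]$ and is a strictly concave quadratic in $\sqrt s$ afterward. Its unique maximizer is $s^*>1$, with value $g^*>0$.

\medskip
\noindent{\bf Step 2: The top of the menu.}
Let $x$ be the largest permitted capacity in $[0,\bar k]$. We claim that the types with peak above $x$, together with the last term of \eqref{eq:gain}, contribute at most $C\gamma^3$. If $x=\bar k$, the contribution is zero. Otherwise, let $x+\Delta$ be the highest type for which $x$ is a best choice, so $\gamma/2\leq\Delta\leq1/2$. Higher types install more than their peak and have $\xi-q\leq\gamma/2$. The contribution is thus at most
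\begin{equation}
\frac{\Delta^3}{6}-\beta\int_{x+\Delta}^{1/2}\ell\dd\xi-\frac{\ell(1/2)}{4}.\label{eq:top}
\end{equation}
The claim is immediate if $\Delta<3\gamma$. If $\Delta\geq3\gamma$, then $\ell_0:=\ell(x+\Delta)=(\Delta-\gamma/2)^2\geq2\Delta^2/3$. If $\ell(1/2)\geq\ell_0/2$, then \eqref{eq:top} is at most $\Delta^2/12-\ell_0/8\leq0$. If not, $\ell$ falls below $\ell_0/2$ before $\xi=1/2$. It falls at rate at most $\gamma$, so its integral is at least $\ell_0^2/(4\gamma)$. Then \eqref{eq:top} is at most $\Delta^3/6-\beta\Delta^4/(9\gamma)\leq C\gamma^3$.

\medskip
\noindent{\bf Step 3: The ladder.}
Fix an optimal menu, with $x$ as in Step 2. Its gaps in $[0,x]$ contribute $\gamma^3\sum_ig(s_i)$, where $\gamma\sum_is_i\leq x$. Any other lengths satisfying this inequality can be arranged in $[0,x]$ without affecting the types in Step 2.

The inequality must bind, since otherwise one more small gap would raise $\Gamma$. At most one $s_i$ lies below $s_0$, since two such lengths could be spread apart profitably. There are thus finitely many gaps, and they fill $[0,x]$. All $s_i\geq s_0$ are equal, by strict concavity. At most one capacity above $x$ is ever chosen. This proves that the installed capacities form a finite ladder with at most two exceptional steps.

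\medskip
\noindent{\bf Step 4: Cheap capacity.}
Suppose $j$ gaps have the common length $\gamma s_\gamma\geq\gamma s_0$. One feasible menu has $\lfloor\bar k/(\gamma s^*)\rfloor$ consecutive gaps of length $\gamma s^*$ and permits every higher capacity. Comparing it with the optimum,
\[
\gamma^2(\bar k-\gamma s^*)\,g^*\leq\Gamma\leq\gamma^2(j\gamma s_\gamma)\,\frac{g(s_\gamma)}{s_\gamma}+C\gamma^3.
\]
Since $j\gamma s_\gamma\leq1/2$ and $g(s)/s\leq g^*$, we obtain $j\gamma s_\gamma\to1/2$, $g(s_\gamma)/s_\gamma\to g^*$ and $\Gamma/\gamma^2\to g^*/2$. Hence $s_\gamma\to s^*$, and (i) follows from $j\leq n\leq j+2$.

A type underutilizes its capacity exactly when $e>1/2$. In a gap with $s>1$, this holds for the fraction $1-1/\sqrt s$ of types. The $j$ equal gaps contain the peaks of a share of types tending to one, and $1-1/\sqrt{s^*}=2(1-\alpha)/(4\alpha-1)$. This proves (ii).

A floor has at most one gap. By Step 2 and the upper bound on $g$, it has $\Gamma\leq C\gamma^3$. This proves (iii).\hfill\qedsymbol

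\end{document}
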